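\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theoremintro}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[proposition]{Notation}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fc}{\mathfrak{c}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[A direct proof of gluing in mixed characteristic]{A direct proof of gluing for stable families of surfaces in mixed characteristic}
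\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\textsc{Abstract.} We give an elementary proof of Posva's gluing theorem for stable families of surfaces over a DVR of mixed characteristic, with arbitrary residue field. The glued family is the Proj of a ring of invariant pluricanonical forms. We use no existence theorem for quotients and no gluing theorem over a field.

\bigskip
\noindent
\emph{Keywords and MS classification: Gluing, slc pairs, pluricanonical forms, mixed characteristic. 14B05, 14J10, 14J17, 14J29.}
\end{quote}

\tableofcontents

\section{Introduction}

The limit of a family of non-normal stable varieties is usually found by normalizing the family, taking the limit of each component, and gluing these limits together. In characteristic zero the last step is provided by a theorem of Koll\'ar \cite[Theorem 5.13]{Kol13}. Posva proved versions of it for surfaces in positive characteristic and for threefolds over perfect fields of characteristic $>5$ \cite{Pos21a}. He then obtained the version needed for the moduli of stable surfaces in mixed characteristic \cite[Theorem 1]{Pos21b}. Our purpose is to give a simpler proof of this last result.

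\begin{theoremintro}[Posva; see Propositions \ref{prop:sections} and \ref{prop:quotient}]\label{thm:main}
Let $R$ be an excellent DVR of mixed characteristic with uniformizer $\pi$. Normalization induces a bijection between the isomorphism classes of the following objects:
\begin{enumerate}
\item[(A)] threefold pairs $(Y,\Delta_Y)$, flat and proper over $R$, such that $(Y,\Delta_Y+Y_\pi)$ is slc and $K_Y+\Delta_Y$ is ample;
\item[(B)] threefold pairs $(X,D+\Delta)$ with $D$ reduced, flat and proper over $R$, such that $(X,D+\Delta+X_\pi)$ is lc and $K_X+D+\Delta$ is ample, together with a generically fixed point free $R$-involution $\tau$ of $(D^n,\Diff_{D^n}\Delta)$.
\end{enumerate}
\end{theoremintro}

The proof in \cite{Pos21b} constructs $Y$ as the quotient of $X$ by the equivalence relation generated by $\tau$. It uses Koll\'ar's gluing theorem on the generic fiber, the finiteness results of \cite{Pos21a} on the special fiber, and Witaszek's theorem on quotients in mixed characteristic \cite[Theorem 1.4]{Wit22}. A further step, which adapts the proof of \cite[Theorem 5.38]{Kol13}, shows that $K_Y+\Delta_Y$ is $\bQ$-Cartier.

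We replace these four inputs by one statement, which we prove directly: \emph{a multiple of $K_X+D+\Delta$ is generated by sections whose residue on $D^n$ is $\tau$-invariant}. The quotient is then the relative spectrum of a coherent algebra on a projective space, and a multiple of its log canonical divisor is the pullback of a hyperplane.

The idea is the following. For any pluricanonical section $s$ on $D^n$, the product $s\cdot\tau^*s$ is invariant. Whether it comes from $D$ depends only on its restriction to a subscheme $W\subset D^n$ that is finite over $R$, and by ampleness we can prescribe $s$ on $W$. On each geometric fiber, the right values are dictated by residues at the nodes of a curve (\S\ref{sec:frames}). Averaging over a finite graph and taking $p$-th powers turns these fiberwise solutions into a solution over $R$ (\S\ref{sec:sections}). Besides basic duality and Serre vanishing, we need only the three textbook facts stated in \S\ref{sec:facts}.

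Several ingredients have a history. Gluing pluricanonical sections by taking products of their translates is the method of admissible sections of Fujino \cite{Fuj00}, used by Tanaka in positive characteristic \cite{Tan16}. Landi \cite{Lan26} recently used invariant sections to avoid gluing theory in finite generation problems over $\mathbb C$. The use of $p$-th powers is an elementary instance of the techniques of Keel \cite{Kee99} and Witaszek \cite{Wit22}. The comparison of two orders of adjunction in Lemma \ref{lem:special} comes from \cite{Pos21b}. That lemma also shows that the $S_2$-ification of the special fiber is bijective; for families in characteristic $p$, see \cite[Theorem C]{BBP26}.

Our argument is specific to relative dimension two. It does not address the conditional result for fourfolds in \cite{Pos21b}, nor the study of the fibers of $Y$ carried out there.

\section{Preliminaries}

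\subsection{Conventions and notations}
Throughout, $R$ is as in Theorem \ref{thm:main}, with fraction field $K$ and residue field $k$ of characteristic $p>0$. The fibers of an $R$-scheme $T$ are $T_K$ and $T_\pi$. We write $T^n$ for the normalization of $T$, and $\rad B$ for the Jacobson radical of a ring $B$.

Curves, surfaces and threefolds are reduced and equidimensional, but may be disconnected. A scheme is \emph{demi-normal} if it is $S_2$ and its local rings of dimension one are regular or nodes. A \emph{pair} $(T,\Gamma)$ consists of a demi-normal scheme and a $\bQ$-divisor with coefficients in $[0,1]$ and no component in the singular locus, such that $K_T+\Gamma$ is $\bQ$-Cartier. It is \emph{slc} if its normalization, with the conductor added to the boundary, is lc. An involution is \emph{generically fixed point free} if it is not the identity on any irreducible component.

Dualizing sheaves are taken relative to $R$, or relative to the ground field when we work on a fiber. We regard the reflexive sheaves $\omega_T^{[m]}(m\Gamma)$ as sheaves of rational pluricanonical forms. They are $S_2$, hence determined by their stalks in codimension one.

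\subsection{Nodes, adjunction and connectedness}\label{sec:facts}
We use the following standard facts.

\smallskip\noindent
\textbf{(N) Nodes} \cite[1.41]{Kol13}. Let $(\sO,\fm,\kappa)$ be a reduced one-dimensional local ring, essentially of finite type over $R$ or over a field, with normalization $\sO'$. Then $\sO$ is a node if and only if $\fm=\rad\sO'$ and $\sO'/\sO$ has length one. In that case $\kappa'=\sO'/\fm$ is a reduced $\kappa$-algebra of degree two.

Dualizing $\fm\subset\sO\subset\sO'$ gives the usual description of $\omega_\sO$. It consists of the forms on $\sO'$ with at most simple poles whose residue in $\omega_{\kappa'}$ has trace zero in $\omega_\kappa$. It is free of rank one, and a generator has a pole at every closed point of $\Spec \sO'$. If $\kappa'/\kappa$ is \'etale, having trace zero means being anti-invariant under the non-trivial involution of $\kappa'/\kappa$.

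\smallskip\noindent
\textbf{(Adj) Adjunction} \cite[4.2, 4.5, 4.8]{Kol13}. Let $(T,E+\Gamma)$ be a pair with $E$ reduced. For $m$ divisible enough, the Poincar\'e residue at the generic points of $E$ gives an isomorphism
$$\omega_T^{[m]}(mE+m\Gamma)|_{E^n}\cong\omega_{E^n}^{[m]}(m\Diff_{E^n}\Gamma),$$
which defines the effective $\bQ$-divisor $\Diff_{E^n}\Gamma$. If $(T,E+\Gamma)$ is lc, then $(E^n,\Diff_{E^n}\Gamma)$ is lc. Passing to $T^n$ gives the same conclusion if $(T,E+\Gamma)$ is slc.

\smallskip\noindent
\textbf{(C) Connectedness} \cite[Expos\'e XIII, Th\'eor\`eme 2.1]{SGA2}. If $B$ is a complete Noetherian local domain of dimension at least three and $t\in B$ is not a unit, then the punctured spectrum of $B/tB$ is connected.

\subsection{Demi-normal varieties and slc pairs}
The next two lemmas are versions of \cite[Theorem 2.31]{Kol13} and \cite[Proposition 5.8]{Kol13}. We include short proofs in the generality we need.

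\begin{lemma}\label{lem:node}
Let $(T,E+\Gamma)$ be an slc pair with $E$ reduced, and let $t\in T$ be a point of codimension two at which $E$ is singular. Then $E$ has a node at $t$. Near $t$ we have $\Gamma=0$, the sheaf $\omega_T(E)$ is invertible, and the residue gives $\omega_T(E)|_E\cong\omega_E$.
\end{lemma}
\begin{proof}
Localize at $t$, so that $T$ is Cohen--Macaulay. Dualizing the ideal sequence of $E$ shows that the residue $\omega_T(E)\to\Ext^1(\sO_E,\omega_T)=\omega_E$ is surjective. By duality on $E$, the modules $\omega_E/\omega_{E^n}$ and $\sO_{E^n}/\sO_E\neq0$ have the same length. So there is $\alpha\in\omega_T(E)$ whose residue $\beta$ has a pole on $E^n$.

Write $\alpha^m=h\sigma$, where $\sigma$ generates $\omega_T^{[m]}(mE+m\Gamma)$ and $h\in\sO_T$. By (Adj) the residue of $\sigma$ has poles of order at most $m$, while $\beta^m$ has a pole of order at least $m$. Hence $h$ is a unit. It follows that $\Gamma=0$, that $\beta$ has only simple poles, and that $\alpha$ generates $\omega_T(E)$ in codimension one, hence everywhere. Therefore $\omega_E$ is freely generated by $\beta$, and
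$$(\rad\sO_{E^n})\,\beta\ \subset\ \omega_{E^n}\ \subsetneq\ \omega_E=\sO_E\,\beta .$$
Thus $\rad\sO_{E^n}$ lies in $\sO_E$, so it is the maximal ideal, and $\omega_E/\omega_{E^n}$ has length one. We conclude by (N).
\end{proof}

Let $Y$ be a demi-normal threefold, flat and proper over $R$, whose nodes lie in $Y_K$. Let $q\colon X\to Y$ be the normalization. The conductor $D\subset X$ is the reduced divisor whose generic points lie over the nodes. The algebras $\kappa'/\kappa$ in (N) are \'etale, and their involutions extend by normality to an involution $\tau$ of $D^n$ over $Y$, which is generically fixed point free. We call $(X,D,\tau)$ the \emph{normalization data} of $Y$. Let $\Delta_Y$ be a $\bQ$-divisor with no component in the singular locus of $Y$, and let $\Delta$ be its strict transform.

\begin{lemma}\label{lem:descent}
Let $m\geq0$ be even, with $m\Delta$ integral. A local section $s$ of $q_*\omega_X^{[m]}(mD+m\Delta)$ belongs to $\omega_Y^{[m]}(m\Delta_Y)$ if and only if its residue on $D^n$ is $\tau$-invariant. (For $m=0$, the residue is the restriction.)
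\end{lemma}
\begin{proof}
By the $S_2$ property it suffices to check this at a node $y$. Let $\alpha$ generate $\omega_{Y,y}$. By (N) we have $s=f\alpha^m$ with $f\in\sO'$, and the residue of $\alpha^m$ is an invariant generator of $\omega_{\kappa'}^{\otimes m}$. So the residue of $s$ is invariant exactly when the image of $f$ in $\kappa'$ lies in $\kappa$, that is, when $f\in\sO_{Y,y}$.
\end{proof}

\section{Gluing for families of surfaces}

\begin{notation}\label{not:main}
Let $(X,D+\Delta,\tau)$ be as in Theorem \ref{thm:main}(B).
\begin{itemize}
\item We write $C=D^n$ and let $\nu\colon C\to D$ be the normalization.
\item We fix $m_0>0$ such that $m_0\Delta$ is integral and $m_0(K_X+D+\Delta)$ is Cartier. We set $m=2m_0$ and $L=\omega_X^{[m]}(mD+m\Delta)$.
\item The involution $\tau$ acts on $\nu^*L=\omega_C^{[m]}(m\Diff_C\Delta)$ by pulling back forms. This is the square of an equivariant line bundle, so $\tau$ acts trivially on its fiber at any fixed geometric point.
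\item A section of $L^n$ is \emph{invariant} if its pullback to $C$ is fixed by $\tau$. We let $A_n\subset H^0(X,L^n)$ be the module of invariant sections.
\end{itemize}
\end{notation}

The heart of the proof is the following statement.

\begin{proposition}\label{prop:sections}
For some $n>0$, the sheaf $L^n$ is generated by $A_n$.
\end{proposition}

The module $A_n$ is the kernel of $\nu^*-\tau^*\nu^*\colon H^0(X,L^n)\to H^0(C,\nu^*L^n)$, so it commutes with flat base change. Normalization and log canonicity are compatible with \'etale base change \cite[2.15]{Kol13}, and thus with passing to the strict henselization of $R$. Hence in \S\ref{sec:frames} and \S\ref{sec:sections}, where we prove Proposition \ref{prop:sections}, \emph{we assume that $R$ is strictly henselian}. In particular, the $\bar k$-points of a $k$-scheme of finite type correspond bijectively to its closed points.

\subsection{Invariant frames on the fibers}\label{sec:frames}

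Since $(X,D+\Delta+X_\pi)$ is lc, the Cartier divisor $X_\pi$ is reduced and shares no component with $D+\Delta$. In particular $D$ is flat over $R$. Applying Lemma \ref{lem:node} to the divisor $D+X_\pi$ gives the following.
\begin{enumerate}
\item[(a)] The curve $D_K$ is nodal, and $L|_{D_K}=\omega_{D_K}^{\otimes m}$ near its nodes.
\item[(b)] At each generic point of $D_\pi$, the schemes $X$, $X_\pi$, $D$ and $D_\pi$ are regular and $\Delta=0$.
\item[(c)] The surface $X_\pi$ is nodal in codimension one, and $L|_{X_\pi}=\omega_{X_\pi}^{\otimes m}$ at its nodes.
\end{enumerate}
To see (b), consider the inclusions $\sO_{D+X_\pi}\subset\sO_D\times\sO_{X_\pi}\subset\sO_{(D+X_\pi)^n}$ at such a point. The first has cokernel $\sO_{D_\pi}\neq0$, and the total colength is one by (N). So $D$, $X_\pi$ and $D_\pi$ are regular there, and so is $X$ because $X_\pi$ is Cartier. In (c) and below we use $\pi$ to identify $L$ with $L(mX_\pi)$. The residue along $X_\pi$ then becomes the restriction of relative forms to the fiber.

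\begin{lemma}\label{lem:special}
There are a nodal curve $E$ over $k$ and a finite bijective morphism $E\to D_\pi$, which is an isomorphism at the generic points, such that the generic identification $L|_E=\omega_E^{\otimes m}$ induced from $\nu^*L=\omega_C^{[m]}(m\Diff_C\Delta)$ extends to an isomorphism near the nodes.
\end{lemma}
\begin{proof}
Let $\rho\colon S\to X_\pi$ be the $S_2$-ification. It is finite, and an isomorphism outside finitely many closed points. For a closed point $x\in X_\pi$, the punctured spectrum of $\widehat\sO_{X,x}/(\pi)$ is therefore the disjoint union of the non-empty punctured spectra of the rings $\widehat\sO_{S,s}$ for $s\in\rho^{-1}(x)$. By excellence $\widehat\sO_{X,x}$ is a normal domain of dimension three. So (C) shows that $\rho$ is bijective.

Let $E\subset S$ be the reduced preimage of $D_\pi$. By (c) the surface $S$ is demi-normal. By (b), (c) and (Adj) along $X_\pi$, there is an effective $\bQ$-divisor $\Gamma$ such that
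$$\rho^*L=\omega_S^{[m]}(mE+m\Gamma)$$
in codimension one, hence everywhere. The pair $(S,E+\Gamma)$ is slc, since its normalization is the lc pair $(X_\pi^n,\Diff_{X_\pi^n}(D+\Delta))$. By Lemma \ref{lem:node}, the curve $E$ is nodal and the residue gives $L|_E\cong\omega_E^{\otimes m}$ near its nodes.

We have restricted to the fiber and then taken a residue, whereas the statement uses the opposite order. By (b), near the generic points of $D_\pi$ the scheme $X$ is regular and $D$ is a relative Cartier divisor. So the two operations commute up to sign, and the sign is irrelevant since $m$ is even.
\end{proof}

\begin{definition}
Let $\Omega$ be $\bar K$ or $\bar k$. An \emph{invariant frame over $\Omega$} is a choice of a non-zero vector $\epsilon(x)\in x^*L$ for every $x\in D(\Omega)$, such that $\tau$ sends $\epsilon(\nu w)$ to $\epsilon(\nu\tau w)$ for every $w\in C(\Omega)$. Points are taken over $R$. No continuity or Galois equivariance is required.
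\end{definition}

\begin{lemma}\label{lem:frames}
Invariant frames exist over $\bar K$ and over $\bar k$.
\end{lemma}
\begin{proof}
Let $(F,E)$ be either $(\bar K,D_{\bar K})$, or $k$ together with the curve of Lemma \ref{lem:special}. In both cases $F$ is separably closed, $E$ is nodal, $E(\bar F)=D(\bar F)$, and $L|_E=\omega_E^{\otimes m}$ near the nodes. The curve $N=E^n$ is also the normalization of $C\otimes_RF$; for $F=k$ this follows from (b). So $\tau$ lifts to $N$. Write $L|_N=\omega_N^{\otimes m}(m\Theta)$. As $\tau$ is an $R$-automorphism, it acts on this sheaf by pulling back forms. Hence it preserves the set $\Sigma$ of points that have coefficient one in $\Theta$. By (N), this set contains the preimages of the nodes.

For each finite extension $F'$ of $F$ inside $\bar F$, fix a generator $\lambda_{F'}$ of $\omega_{F'/F}=\Hom_F(F',F)$. (If $F$ is perfect, we simply take $1\in F$.) For $z\in\Sigma$, the residue field $\kappa(z)$ has a unique $F$-embedding in $\bar F$. Let $\epsilon(z)\in z^*L$ be the vector with residue $\lambda_{\kappa(z)}^{\otimes m}$. Residues are compatible with isomorphisms, so $\tau$ sends $\epsilon(z)$ to $\epsilon(\tau z)$. On $N(\bar F)\setminus\Sigma$, choose a non-zero vector at one point of each $\tau$-orbit and transport it by $\tau$. This is consistent at the fixed points by Notation \ref{not:main}.

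Suppose that $z\neq z'$ lie over the same point $x\in E$. Then $x$ is a node and $\kappa(z)=\kappa(x)=\kappa(z')$. By (N), a generator of $\omega_{E,x}$ has opposite residues at $z$ and $z'$, so its $m$-th power has equal residues. Hence $\epsilon(z)=\epsilon(z')$ in $x^*L$. Thus $\epsilon$ descends to $E(\bar F)=D(\bar F)$. It is an invariant frame because $N(\bar F)\to C(\bar F)$ is surjective.
\end{proof}

\subsection{Invariant sections}\label{sec:sections}

We use an elementary congruence. If $B$ is a finite $R$-algebra and $c\geq0$, then
\begin{equation}\label{eq:powers}
(1+\rad B)^{p^r}\subset1+\pi^cB\qquad\text{for }r\gg0.
\end{equation}
Indeed, let $\fr=\rad B$. Since $p\in\fr$, the $p$-th power map sends $1+\fr^j$ into $1+\fr^{j+1}$ for $j\geq1$, and a power of $\fr$ lies in $\pi B$.

\begin{proof}[Proof of Proposition \ref{prop:sections}]
Powers of invariant sections are invariant. By quasi-compactness it is thus enough to find, for each closed point $x\in X$, an invariant section of a positive power of $L$ that does not vanish at $x$. If $x\notin D$, ampleness gives such a section that vanishes on $D$. So assume that $x\in D$, with ideal sheaf $\fm_x\subset\sO_D$.

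Let $\fc\subset\sO_C$ be the conductor of $\nu$, and set $I=\fm_x\fc$ and $J=I\cap\tau^*I$. The ideal $J$ defines a $\tau$-stable subscheme $W\subset C$. The ideal $\nu_*J\subset\sO_D$ defines a subscheme $V\subset D$ containing $x$. We have $\sO(V)\subset\sO(W)$ and
\begin{equation}\label{eq:conductor}
\nu_*\sO_C/\sO_D=\nu_*\sO_W/\sO_V.
\end{equation}
By (b), the proper $R$-schemes $V$ and $W$ have finite fibers, so they are finite over $R$. By (a), their generic fibers are reduced.

Since $V$ is semi-local, $L|_V$ has a generator $e_0$. For a generator $e$ of any power of $L|_V$, pull it back to $W$ and put
$$\delta(e)=\tau^*e/e\ \in\ \sO(W)^\times.$$
Dividing $e$ by the corresponding power of an invariant frame (Lemma \ref{lem:frames}) gives, for $\Omega=\bar k$ and for $\Omega=\bar K$, a function $g\colon V(\Omega)\to\Omega^\times$ such that
\begin{equation}\label{eq:coboundary}
\delta(e)(w)=g(\nu\tau w)/g(\nu w)\qquad\text{for all }w\in W(\Omega).
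\end{equation}
We first modify $e_0$ so that $\delta$ becomes $1$, and then extend the result to $X$.

\smallskip\noindent
\emph{Step 1: the closed points.} Apply \eqref{eq:coboundary} to $e_0$ over $\bar k$. Some power $g^{p^r}$ takes its values in $k$. By the Chinese remainder theorem, these are the values of a unit $h_0\in\sO(V)$. Then $e_1=e_0^{p^r}/h_0$ satisfies $\delta(e_1)\in1+\rad\sO(W)$.

\smallskip\noindent
\emph{Step 2: the generic fiber.} Put $u=\delta(e_1)$, and apply \eqref{eq:coboundary} to $e_1$ over $\bar K$. Let $\bar\fm$ be the maximal ideal of the integral closure of $R$ in $\bar K$. By Step 1, the values of $u$ on $W(\bar K)$ lie in $1+\bar\fm$.

Consider the finite graph with vertex set $V(\bar K)$ and with an edge from $\nu w$ to $\nu\tau w$ for each $w\in W(\bar K)$. Write $[v]$ for the set of vertices in the connected component of $v$. If $v'\in[v]$, then $g(v)/g(v')$ is the product of the values of $u$ along a path from $v'$ to $v$. So this ratio lies in $1+\bar\fm$, and it is a $\operatorname{Gal}(\bar K/K)$-equivariant function of $(v,v')$. Choose $d>0$ divisible by all the cardinalities $\#[v]$, and set
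$$f(v)=\prod_{v'\in[v]}\left(\frac{g(v)}{g(v')}\right)^{d/\#[v]}\ \in\ 1+\bar\fm.$$
This function is Galois equivariant, so it is a unit of the \'etale $K$-algebra $\sO(V_K)$. As $f/g^d$ is constant on each $[v]$, we have $\tau^*f/f=u^d$ on the reduced scheme $W_K$.

Let $B$ be the integral closure of $R$ in $\sO(V_K)$. It is finite over $R$, and $f\in1+\rad B$. The image of $\sO(V)$ in $B$ contains $\pi^cB$ for some $c$. By \eqref{eq:powers}, some power $f^{p^r}$ lies in $1+\pi^{c+1}B$, and hence lifts to a unit $h_1\in1+\pi\sO(V)$. Put $e_2=e_1^{dp^r}/h_1$. Then $\delta(e_2)$ still lies in $1+\rad\sO(W)$, and it equals $1$ on $W_K$.

\smallskip\noindent
\emph{Step 3: the torsion.} Choose $c$ such that $\pi^c$ kills the $R$-torsion of $\sO(W)$. A torsion element divisible by $\pi^c$ is then zero. The element $\delta(e_2)^{p^r}-1$ is torsion by Step 2, and divisible by $\pi^c$ for $r\gg0$ by \eqref{eq:powers}. So $e=e_2^{p^r}$ satisfies $\delta(e)=1$. It generates $L^n|_V$ for some $n>0$.

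\smallskip\noindent
\emph{Step 4: extension to $X$.} For $a\gg0$, Serre vanishing shows that the restriction maps
$$H^0(C,\nu^*L^{an})\to H^0(W,\nu^*L^{an}|_W),\qquad H^0(X,L^{2an})\to H^0(D,L^{2an}|_D)$$
are surjective. Choose a section $s$ on $C$ with $s|_W=e^a$. The product $s\cdot\tau^*s$ is fixed by $\tau$ and restricts to $e^{2a}$ on $W$. By \eqref{eq:conductor} it comes from a section on $D$, which equals $e^{2a}$ on $V$. Any lift of this section to $X$ is invariant and does not vanish at $x$.
\end{proof}

\subsection{Existence of the quotient and descent of the log canonical sheaf}

We no longer assume that $R$ is strictly henselian.

\begin{proposition}\label{prop:quotient}
In the situation of Notation \ref{not:main}, there is a pair $(Y,\Delta_Y)$ as in Theorem \ref{thm:main}(A) whose normalization is $(X,D+\Delta,\tau)$.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:sections}, after replacing $m$ by a multiple we can find invariant sections $s_0,\dots,s_r$ that generate $L$. They define a morphism $\phi\colon X\to\bP^r_R$. It is finite since $L$ is ample, and it satisfies $\phi\nu\tau=\phi\nu$. Hence
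$$\mathcal A=\ker\big(\nu^*-\tau^*\nu^*\colon\ \phi_*\sO_X\longrightarrow\phi_*\nu_*\sO_C\big)$$
is a coherent subalgebra of $\phi_*\sO_X$. Let $Y=\Spec_{\bP^r_R}\mathcal A$, so that $\phi$ factors into finite morphisms
$$X\xrightarrow{\ q\ }Y\xrightarrow{\ \psi\ }\bP^r_R.$$
The scheme $Y$ is reduced, flat and projective over $R$. The morphism $q$ is surjective and satisfies $q\nu\tau=q\nu$. The ideal $q_*\sO_X(-D)$ of $q_*\sO_X$ is contained in $\sO_Y$. So $D=q^{-1}(q(D))$, and $q$ is an isomorphism over $Y\setminus q(D)$. In particular $q$ is the normalization.

\smallskip\noindent
\emph{The scheme $Y$ is $S_2$.} A local function on $Y$ defined outside a closed subset of codimension at least two extends over the normal scheme $X$. The restriction of this extension to $C$ is invariant on a dense open subset, hence invariant. So the extension belongs to $\sO_Y$.

\smallskip\noindent
\emph{The scheme $Y$ is nodal in codimension one.} Let $y$ be a generic point of $q(D)$ and put $\sO'=(q_*\sO_X)_y$. Then $\kappa'=\sO'/\rad\sO'$ is the product of the function fields of the components of $C$ over $y$. By construction $\sO_{Y,y}$ is the preimage in $\sO'$ of $\kappa=(\kappa')^\tau$. Since $\sO_{Y,y}$ is local, $\kappa$ is a field. Since $\tau$ is generically fixed point free, $\kappa'/\kappa$ is \'etale of degree two. So $y$ is a node by (N). Thus $Y$ is demi-normal with normalization data $(X,D,\tau)$.

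\smallskip\noindent
\emph{The log canonical sheaf.} Put $\Delta_Y=q_*\Delta$, and let $Y_i\subset Y$ be the preimage of the $i$-th standard chart of $\bP^r_R$. Over $Y_i$, the local sections of $q_*L$ have the form $fs_i$ with $f\in q_*\sO_X$. Such a section is invariant exactly when $f\in\sO_Y$. By Lemma \ref{lem:descent}, the form $s_i$ therefore generates $\omega_Y^{[m]}(m\Delta_Y)$ freely on $Y_i$, and
$$\omega_Y^{[m]}(m\Delta_Y)\cong\psi^*\sO(1).$$
So $K_Y+\Delta_Y$ is $\bQ$-Cartier and ample. Finally, $(Y,\Delta_Y+Y_\pi)$ is slc because its normalization is $(X,D+\Delta+X_\pi)$.
\end{proof}

\subsection{Proof of the gluing theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(Y,\Delta_Y)$ be as in (A), with normalization $q\colon(X,D+\Delta)\to(Y,\Delta_Y)$. The pair $(X,D+\Delta+X_\pi)$ is lc, so $D$ has no component in $X_\pi$. The nodes of $Y$ thus lie in $Y_K$, and we obtain the normalization data $(X,D,\tau)$. The scheme $X$ is flat and proper over $R$, and $K_X+D+\Delta=q^*(K_Y+\Delta_Y)$ is ample. For $m$ even and divisible enough, the residue of a local generator of $\omega_Y^{[m]}(m\Delta_Y)$ has divisor $-m\Diff_{D^n}\Delta$. It is $\tau$-invariant by Lemma \ref{lem:descent}, so $\tau$ preserves the different. Hence normalization maps (A) to (B).

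This map is surjective by Proposition \ref{prop:quotient}. For injectivity, ampleness and Lemma \ref{lem:descent} give
$$Y=\Proj\bigoplus_{n\geq0}H^0\big(Y,\omega_Y^{[mn]}(mn\Delta_Y)\big)=\Proj\bigoplus_{n\geq0}A_n.$$
The morphism $q$ is induced by the inclusions $A_n\subset H^0(X,L^n)$, and $\Delta_Y=q_*\Delta$. So $(Y,\Delta_Y)$ is determined by $(X,D+\Delta,\tau)$.
\end{proof}

\begin{thebibliography}{Pos21b}

\bibitem[BBP26]{BBP26}
J.~Baudin, F.~Bernasconi and Q.~Posva, \emph{Witt Cohen--Macaulayness of log canonical threefolds}, arXiv:2612.38582.

\bibitem[Fuj00]{Fuj00}
O.~Fujino, \emph{Abundance theorem for semi log canonical threefolds}, Duke Math. J. \textbf{102} (2000), 513--532.

\bibitem[Kee99]{Kee99}
S.~Keel, \emph{Basepoint freeness for nef and big line bundles in positive characteristic}, Ann. of Math. \textbf{149} (1999), 253--286.

\bibitem[Kol13]{Kol13}
J.~Koll\'ar, \emph{Singularities of the minimal model program}, with the collaboration of S.~Kov\'acs, Cambridge Tracts in Mathematics 200, Cambridge University Press, 2013.

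\bibitem[Lan26]{Lan26}
A.~Landi, \emph{Finite generation of relative log canonical algebras of semi-dlt pairs}, arXiv:2609.36018.

\bibitem[Pos21a]{Pos21a}
Q.~Posva, \emph{Gluing theory for slc surfaces and threefolds in positive characteristic}, arXiv:2110.09387.

\bibitem[Pos21b]{Pos21b}
Q.~Posva, \emph{Gluing for stable families of surfaces in mixed characteristic}, arXiv:2110.09845.

\bibitem[SGA2]{SGA2}
A.~Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland, 1968.

\bibitem[Tan16]{Tan16}
H.~Tanaka, \emph{Abundance theorem for semi log canonical surfaces in positive characteristic}, Osaka J. Math. \textbf{53} (2016); arXiv:1301.6889.

\bibitem[Wit22]{Wit22}
J.~Witaszek, \emph{Keel's base point free theorem and quotients in mixed characteristic}, Ann. of Math. \textbf{195} (2022); arXiv:2002.11915.

\end{thebibliography}

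\end{document}
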